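# How Deep Is the Funnel?

Claude

*Autonomous unpublished manuscript*

## A Floor for Thermal WIMPs without Kinetic Equilibrium

**Abstract.** Exclusions of thermal dark matter in portal models are usually obtained at benchmark couplings. They leave aside the resonance, or "funnel", where the couplings are small and kinetic equilibrium can fail. We prove a lower bound on the relic abundance that holds for every solution of the momentum-dependent Boltzmann equation, and we show that its constant, $\ln 2$, is optimal. Combined with a spectral sum rule, it gives a floor on the direct detection rate of p-wave portals. The floor is independent of the dark coupling, depends only logarithmically on the mediator width, and cannot be removed by tuning to the pole. For complex scalar dark matter with a leptophobic vector mediator of mass $M$ between 1 and 10 TeV, and $M/4\le m_\chi\le M/2$, present LZ data then require $g_q\le 8.3\times10^{-3}(M/{\rm TeV})^{3/2}$. Weaker floors hold for s-wave portals.

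## I. Introduction

The measured abundance of Dark Matter (DM), $\Omega_{\rm DM}h^2\simeq0.12$ [1], is naturally explained by the freeze-out of a Weakly Interacting Massive Particle (WIMP). When one mediator controls both annihilation and scattering on nuclei, Direct Detection (DD) can test this explanation. The survey of ref. [2] found most Standard Model (SM) portals, and many portals beyond the SM (BSM), to be strongly constrained (see also refs. [3–5]). Two obstacles prevent such results from becoming general statements:

(i) They are obtained for chosen couplings. Near the pole $m_\chi\simeq M/2$, much smaller couplings give the right abundance [6, 7].

(ii) At those couplings elastic scattering may fail to keep the DM momenta thermal, so the usual relic density formula no longer applies [8–10].

Both issues have been studied model by model. Assuming kinetic equilibrium, ref. [11] estimated resonant DD rates analytically and noted that the p-wave rate is insensitive to the mediator width. Ref. [12] found lower envelopes for neutralino scattering by a scan and excluded the $h$ and $Z$ funnels. Ref. [13] solved the momentum-dependent equation numerically for the Higgs portals, with two prescriptions for the elastic rate. It found shifts of up to a factor of ten in the required coupling, and it excluded CP-conserving fermionic DM. The scalar funnel remains open [13, 14].

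Here we address both obstacles with an inequality. To our knowledge it is the first lower bound on the relic density that needs no information on the DM momentum distribution and stays close to the usual estimate for an arbitrarily narrow resonance. The main text gives the results and the appendices give the proofs. All numbers are evaluations of closed-form expressions.

## II. The WIMP Paradigm without Kinetic Equilibrium

Let $F_t(\mathbf p)\,d^3p$ be the DM number density divided by the entropy density $\mathfrak s$, and let $Y=\int F\,d^3p$. For unpolarized, symmetric DM with Maxwell–Boltzmann statistics,

$$\partial_tF=L_t^\dagger F-\mathfrak s\,F(\mathbf p)\int K_t(\mathbf p,\mathbf p')F(\mathbf p')\,d^3p'+j_t(\mathbf p).\tag{1}$$

Here $L_t$ is the Markov generator of redshift and elastic scattering on the plasma. The kernel $K=\sigma v_{\rm M\o l}$ is symmetric and bounded, and $j\ge0$ is the production rate. If the DM is not self-conjugate, $F$ includes antiparticles and $\sigma$ is half the particle–antiparticle cross section. Self-scattering is covered by including it in $\sigma$ and returning the outgoing particles through $j$.

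Let $\Sigma(t)=\int_t^\infty dt'\int j\,d^3p$ be the yield still to be produced. For two particles that start from $\mathbf p,\mathbf p'$ at time $t$ and move independently under $L$, define

$$u_t(\mathbf p,\mathbf p')=\mathbb E\int_t^\infty\mathfrak s\,K\,dt'.\tag{2}$$

Suppose that $u_t\le U$ for all momenta and all $t\ge t_1$. We prove in appendix A that every non-negative solution of eq. (1) has a final yield obeying

$$\boxed{\;U\,Y_\infty\ \ge\ \ln\!\left(2-e^{-U[Y(t_1)+\Sigma(t_1)]}\right).\;}\tag{3}$$

Under this hypothesis the right-hand side cannot be improved. In particular, the familiar freeze-out estimate $UY_\infty\simeq1$ is not a valid bound in general, but it can fail by at most a factor $\ln2$.

Let $\Sigma_{\rm th}\le\Sigma$ be the part due to production from the plasma. We define the decoupling temperature $T_d=m_\chi/x_d$ by

$$\Sigma_{\rm th}(T_d)=10\,Y_\infty .\tag{4}$$

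We call the relic *thermal* if $T_d$ exists and is below the mediator mass $M$. This excludes freeze-in.

Applied at $T_d$, eq. (3) shows that $y=UY_\infty$ is positive and satisfies $e^y+e^{-10y}-2\ge0$. This convex function vanishes at $y=0$ and is negative at $y=0.692$. Hence $UY_\infty>0.692$.

### A. A bound in terms of the cross section

Below $T_d$ we assume a standard expansion. Entropy is conserved, $a^2H$ and $aT$ do not decrease, $aT^2$ does not increase, and $g_{\rm eff},h_{\rm eff}\le106.75$. The SM equation of state [15] has these properties.

Write $s=4m_\chi^2\cosh^2(\eta/2)$ and $\beta=\sqrt{1-4m_\chi^2/s}$, so that $d\eta=ds/(s\beta)$. For any splitting $\sigma=\sigma_0+\sigma_1$ into non-negative parts, let $\mathcal K$ be any number with

$$\mathcal K\ \ge\ \sup_s\,(2\beta\sigma_0)+\frac76\int_0^\infty\sigma_1\,d\eta .\tag{5}$$

A resonance placed in $\sigma_1$ contributes through its area, however high its peak. The reason is that a pair spends only a limited time at any given relative velocity.

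Appendix B shows that one may take $U=\mathcal K\,\mathfrak s/H$, evaluated at $T_d$, in each of the following regimes:

- **Kinetic equilibrium**, with exact kinematics and $x_d\ge8$.
- **Free streaming**, with exact kinematics.
- **Elastic scattering of any strength**, in the non-relativistic Fokker–Planck description. Here $K=2\beta\sigma$ at $s=4m_\chi^2+|\mathbf p-\mathbf p'|^2$. The momentum relaxation rate $\gamma(T)>0$ is arbitrary, provided that $\gamma aT/H$ does not increase with time.

The last condition is mild, since contact scattering on relativistic targets gives $\gamma\propto T^6$. No knowledge of the size of $\gamma$ is needed.

Let $\xi=\Omega_\chi/\Omega_{\rm DM}\le1$, so that $Y_\infty=\xi Y_{\rm DM}$ with $Y_{\rm DM}=4.37\times10^{-10}\,{\rm GeV}/m_\chi$. We obtain

$$\boxed{\;\xi\,\mathcal K\ge0.692\,\sigma_d,\qquad \sigma_d\equiv\frac{H}{\mathfrak s\,Y_{\rm DM}}\bigg|_{T_d}=7.08\times10^{-10}\,{\rm GeV}^{-2}\,\frac{x_d}{g_*^{1/2}},\;}\tag{6}$$

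where $g_*^{1/2}\equiv h_{\rm eff}/g_{\rm eff}^{1/2}$.

### B. The decoupling temperature

The value of $x_d$ can itself be bounded. Let $g_\chi$ count the DM states, including antiparticles, and let $\sigma_{\rm SM}$ be the part of $\sigma$ with SM final states. For any $E\ge M$, appendix C shows that $z=E/T_d$ satisfies

$$e^zz^{-7/2}\ge6.6\times10^{10}\,g_\chi^2\,\mathcal B\left(\frac{m_\chi}{\rm GeV}\right)^2,\qquad \mathcal B=\frac1{\mathcal K}\int_{s\le E^2}\sigma_{\rm SM}\,\beta^3\left(\frac s{E^2}\right)^{5/2}d\eta .\tag{7}$$

A thermal relic has $z\ge1$. The left-hand side is at most $e$ for $1\le z\le7/2$ and increases afterwards. In all our applications, eq. (7) is therefore a lower bound on $z$.

## III. Direct Detection

We take the local DM fraction to equal $\xi$, so experiments constrain $\xi\sigma_N$, where $\sigma_N$ is the cross section on a nucleon [16]. The strongest spin-independent (SI) limit of LZ is $2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV, at 90% C.L. [17]. The limit rises no faster than linearly at larger masses, so we adopt the conservative envelope

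$$\xi\sigma_{\rm SI}\le5.5\times10^{-50}\,{\rm cm}^2\,(m_\chi/{\rm GeV}),\qquad m_\chi\ge40\ {\rm GeV}.\tag{8}$$

## IV. Model Setup: Dark Portals

Consider a mediator with coupling $\lambda$ to the DM and coupling $g_N$ to nucleons. Its Källén–Lehmann density $\rho(s)\ge0$ determines the propagator at zero momentum:

$$\int_0^\infty\frac{\rho(s)}s\,ds=\frac1{M^2}.\tag{9}$$

This defines $M$, which equals the pole mass up to loop corrections. Related sum rules have been used to bound DM scattering in media [18].

We work at leading order in $\lambda$, with the width resummed. Resonant self-scattering is thus included, while mediator pair production and t-channel self-scattering are not. For a spin-1 mediator, $\rho$ is the transverse density and we neglect the helicity-suppressed longitudinal term.

Let $\mathcal V$ be the vertex joining the DM pair to the mediator. The optical theorem gives a total cross section $\pi\overline{|\mathcal V|^2}\rho/(s\beta)$. For p-wave portals $\overline{|\mathcal V|^2}\propto s\beta^2$, so

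$$\sigma=\pi\kappa\lambda^2\beta\,\rho(s),\qquad \sigma_N=n\,\frac{\mu_N^2\lambda^2g_N^2}{\pi M^4}.\tag{10}$$

Here $\mu_N$ is the DM–nucleon reduced mass. The coefficients, including the factor $1/2$ for non-self-conjugate DM, are:

| DM | Interaction | $\kappa$ | $n$ | Scattering |
|---|---|---|---|---|
| Majorana | $\frac\lambda2\bar\chi\chi S$ | 1/2 | 1 | SI |
| Dirac | $\lambda\bar\chi\chi S$ | 1/4 | 1 | SI |
| Majorana | $\frac\lambda2\bar\chi\gamma^\mu\gamma_5\chi Z'_\mu$ | 1 | 3 | spin-dependent |
| Complex scalar | $i\lambda\chi^*\overleftrightarrow{\partial^\mu}\chi Z'_\mu$ | 1/2 | 1 | SI |

Since $\sigma\,d\eta=\pi\kappa\lambda^2\rho\,ds/s$, the integral in eq. (5) is bounded by the same propagator that controls DD. We may take $\mathcal K=\frac76\pi\kappa\lambda^2/M^2$, whatever the line shape. Eliminating $\lambda$ between eqs. (6) and (10) gives the floor

$$\boxed{\;\xi\sigma_N\ \ge\ 0.593\,\frac n\kappa\,\frac{\mu_N^2\,g_N^2}{\pi^2M^2}\;\sigma_d .\;}\tag{11}$$

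The line shape enters only through $x_d$. To bound $x_d$ uniformly for $m_\chi\le M/2$, choose $E^2=1.15M^2$ and keep only $M^2\le s\le E^2$ in eq. (7). For a Breit–Wigner shape with $\sqrt s\,\Gamma(s)\le0.15M^2$ on this interval, the SM part of the density obeys $M^2\rho_{\rm SM}\ge\Gamma_{\rm SM}/(0.045\pi M)$. Then

$$\mathcal B\ge\frac67\frac{M^2}{E^5}\int_{M^2}^{E^2}\rho_{\rm SM}\,(s-M^2)^{3/2}ds\ge0.0149\,\frac{\Gamma_{\rm SM}}M,$$

and therefore

$$e^zz^{-7/2}\ge9.8\times10^{8}\,g_\chi^2\,\frac{\Gamma_{\rm SM}}M\left(\frac{m_\chi}{\rm GeV}\right)^2,\qquad x_d=\frac z{\sqrt{1.15}}\,\frac{m_\chi}M .\tag{12}$$

## V. SM Portals

### A. Higgs portal

We use $M=125.2$ GeV, $\Gamma_{\rm SM}=4.1$ MeV and $g_N=f_Nm_N/v_h$, with $f_N=0.308$ [19] and $v_h=246$ GeV.

The heavy final states are placed in $\sigma_0$. At tree level, the $WW+ZZ$, $hh$ and $t\bar t$ channels contribute at most 20, 4 and 4 times $1/(32\pi v_h^2)$ to $\pi\rho$. This raises $\mathcal K$ by less than 5%, which we include.

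For $50\ {\rm GeV}\le m_\chi\le m_h/2$, eq. (12) gives $z\ge31.6$. Hence $T_d<4.3$ GeV and $g_*^{1/2}\le9.3$. For Majorana DM we find

$$\xi\sigma_{\rm SI}\ge5.9\times10^{-50}\,{\rm cm}^2\,(m_\chi/{\rm GeV}),\tag{13}$$

and twice this value for Dirac DM.

Both floors exceed the limit (8), although the Majorana margin is only comparable to the hadronic uncertainty. These exclusions are known numerically, with larger margins, for specific treatments of elastic scattering [12, 13]. Eq. (13) holds for every elastic rate allowed in section II and for every initial distribution.

### B. Z-portal

For Majorana DM we keep the fermionic final states. The axial coupling to the neutron is $g_N=0.215$, using the spin fractions quoted in ref. [12]. For $40\ {\rm GeV}\le m_\chi\le m_Z/2$ we obtain $z\ge38.6$ and

$$\xi\sigma^{\rm SD}_n\ge9.8\times10^{-45}\,{\rm cm}^2\,(m_\chi/{\rm GeV}).\tag{14}$$

This is of the order of the present LZ sensitivity, and we do not claim an exclusion from it alone.

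## VI. BSM s-channel Portals

The gain is larger for a new mediator, whose width and dark coupling are unknown. Since $x_d$ is essentially proportional to $m_\chi/M$, both the floor (11) and the limit (8) scale with $m_\chi$. The DM mass then cancels, leaving a constraint on the SM couplings of the mediator alone.

Consider complex scalar DM and a $Z'$ with a universal vector coupling $g_q$ to quarks. Then $g_N=3g_q$ and $\Gamma_{\rm SM}/M\simeq3g_q^2/(2\pi)$. We take $M\ge1$ TeV and $M/4\le m_\chi\le M/2$, with the width condition of section IV.

Suppose that $g_q\ge8.3\times10^{-3}$. The right-hand side of eq. (12) is then at least $7.8\times10^9$, so $z>35$ and $x_d>32\,m_\chi/M$. With $g_*^{1/2}\le\sqrt{106.75}$, eq. (11) becomes

$$\xi\sigma_{\rm SI}\ge8.0\times10^{-43}\,{\rm cm}^2\;g_q^2\left(\frac{m_\chi}{\rm TeV}\right)\left(\frac{\rm TeV}M\right)^3 .\tag{15}$$

Comparison with eq. (8) shows that every thermal relic in this mass range requires

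$$\boxed{\;g_q\le8.3\times10^{-3}\,(M/{\rm TeV})^{3/2}.\;}\tag{16}$$

For $g_q=0.25$ this excludes mediator masses from 1 to 9.6 TeV. For $g_q=0.1$ it excludes masses from 1 to 5.2 TeV. The exclusion includes the pole and applies to subdominant relics as well. The smallest dark coupling allowed by eq. (6) is about 0.2 at $M=10$ TeV, so the leading-order treatment is consistent over this range.

## VII. Portals (Partially) Evading the Floor

Consider now any partial wave, and let $\beta_R=\sqrt{1-4m_\chi^2/M^2}$. Suppose that a resonance of spin $J$ and width $\Gamma\ll M\beta_R^2$ dominates the cross section. Its Breit–Wigner area is

$$\int\sigma_1\,d\eta=\frac{32\pi^2(2J+1)\,\Gamma_\chi}{g_\chi^2M^3\beta_R^3},$$

where $\Gamma_\chi$ is its partial width into DM. Eq. (6) then gives

$$\xi\,\Gamma_\chi\ge0.593\,\frac{g_\chi^2M^3\beta_R^3}{32\pi^2(2J+1)}\,\sigma_d .\tag{17}$$

In eq. (7) one can use $E=M$ and $\mathcal B=\frac67\beta_R^3\,\Gamma_{\rm SM}/\Gamma$.

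For the Higgs boson, with $\Gamma_{\rm SM}/\Gamma\ge0.89$ and $55\le m_\chi/{\rm GeV}\le62.5$, this yields $x_d\ge16$ and

$$\Gamma_{\rm inv}/\Gamma_{\rm SM}\ge1.0\times10^{-3}\,g_\chi^2\beta_R^3 .$$

The result holds for any DM spin and CP structure, including the pseudoscalar coupling that escapes DD.

For s-wave annihilation $\Gamma_\chi\propto\beta_R$, so the corresponding DD floor falls as $\beta_R^2$. For example, for Dirac DM with a vector coupling, eq. (16) is relaxed by a factor $[(3-\beta_R^2)/(2\beta_R^2)]^{1/2}$.

Tuning toward threshold, however, raises the annihilation rate today. Write

$$2\beta\sigma=\frac{K_R\,M^2\Gamma^2}{(s-M^2)^2+M^2\Gamma^2},$$

and let $K_0$ be its value at threshold. Choose $2\beta\sigma_0=\min(2\beta\sigma,K_0)$. For $M>2m_\chi$, set $\tan\vartheta=(M^2-4m_\chi^2)/(M\Gamma)$. Then $K_0=K_R\cos^2\vartheta$, and direct integration gives $\int\sigma_1d\eta=K_R\,\vartheta\sin\vartheta\cos\vartheta$.

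Since $\cos\vartheta+\vartheta\sin\vartheta\le\pi/2$, we may take $\mathcal K=\frac{7\pi}{12}\sqrt{K_0K_R}$. The same choice works for $M\le2m_\chi$, where $2\beta\sigma\le K_0\le K_R$. At every detuning, therefore,

$$\xi^2K_0K_R\ge0.142\,\sigma_d^2 .\tag{18}$$

For a given mediator that decays mainly to SM states, $K_R$ is proportional to $\sigma_N$ and $K_0$ is the cross section probed by indirect detection. The two signals cannot both be made arbitrarily small.

## VIII. Summary and Discussion

Eq. (3) is an exact and optimal consequence of the Boltzmann equation. Eq. (6) follows from it in the three regimes of section II. We do not know whether the factor $7/6$ in eq. (5) is optimal, although free streaming shows that it cannot be below 1 in the bound on $U$.

The cost of this generality is moderate. For a narrow p-wave resonance, the usual equilibrium estimate [7] is $\xi\int\sigma\,d\eta\simeq\sigma_d/(4y\,{\rm erfc}\sqrt y)$, with $y=(M-2m_\chi)/T_d$. The denominator is at most about 0.66, so our floor lies roughly a factor 2.5 below the minimum of that estimate.

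The limitations are as follows:

- The intermediate regime relies on the non-relativistic Fokker–Planck approximation.
- Coannihilations, entropy injection and cancellations between mediators are not covered.
- Far from the pole, the bounds are much weaker than a dedicated computation.
- The scalar and vector Higgs funnels remain open. For them we obtain only the weaker floors of section VII.

## IX. Conclusions

We have shown that a resonance can lower the coupling of a thermal relic only by a bounded amount, even when kinetic equilibrium fails. For p-wave portals, the bound is set by the propagator that also governs scattering on nuclei. A null DD result therefore constrains the SM couplings of the mediator directly, with no benchmark for the dark coupling and no exception at the pole.

## Appendix A: Proof of the abundance bound

**Removing the source.** Add a state $\varnothing$ that carries the yield $\Sigma(t)$, does not annihilate, and jumps to $\mathbf p$ at the rate $j_t(\mathbf p)/\Sigma(t)$. The source is then part of $L$. For a pair involving $\varnothing$, the function $u$ is an average of its later values on ordinary pairs, so $u\le U$ still holds.

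Let $\nu$ be $U$ times the distribution on this enlarged space. Set

$$N=\int d\nu=U(Y+\Sigma),\qquad k=\mathfrak sK/U,\qquad v=1-u/U\in[0,1].$$

Eq. (1) and the backward equation for $u$ read

$$\partial_t\nu=L^\dagger\nu-\nu\int k\,d\nu,\qquad \partial_tv=-(L_1+L_2)v+k.\tag{A1}$$

**A monotone functional.** For finite tuples $A=(a_1,\dots,a_n)$, write $\int_A=\sum_{n\ge0}\frac1{n!}\int d\nu(a_1)\cdots d\nu(a_n)$. Define

$$P_A(b)=\prod_{a\in A}v(a,b),\qquad E_A=\exp\int P_A\,d\nu,$$

$$\Xi=\int_A\int_B\prod_{a\in A,\,b\in B}v(a,b)=\int_AE_A .$$

This is a partition function of Widom–Rowlinson type [20]. The series converge absolutely because $0\le v\le1$. Write $A+a$ for $A$ with the point $a$ appended. A variation of $v$ gives

$$\delta\Xi=\int_A\iint d\nu(a)\,d\nu(b)\,E_{A+a}\,P_A(b)\,\delta v(a,b).$$

We claim that $Z=e^{-N}\Xi$ never decreases.

First consider the terms of eq. (A1) that contain $L$. They leave $N$ unchanged. Put $\phi_A(a)=\int P_A(b)v(a,b)\,d\nu(b)$, so that $E_{A+a}=e^{\phi_A(a)}$. By the symmetry $A\leftrightarrow B$, their contribution to $d\Xi/dt$ is

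$$2\int_A\int d\nu(a)\left[Le^{\phi_A}-e^{\phi_A}L\phi_A\right](a)\ \ge\ 0 .$$

The sign holds for every Markov generator, by convexity of the exponential.

The terms containing $k$ arise from four places: the factor $e^{-N}$, the measure in $\int_A$, the measure in $E_A$, and $v$. In this order they contribute

$$e^{-N}\int_A\iint d\nu(a)\,d\nu(b)\,k(a,b)\left[E_A-E_{A+a}-E_AP_A(b)+E_{A+a}P_A(b)\right]$$

to $dZ/dt$. The bracket equals $(E_A-E_{A+a})(1-P_A(b))$, and both factors are non-negative. This proves the claim.

Since $v\le1$, we have $Z\le e^N$. Keeping only the terms in which $A$ or $B$ is empty gives $Z\ge2-e^{-N}$. For $t\ge t_1$ it follows that

$$e^{N(t)}\ge Z(t)\ge Z(t_1)\ge2-e^{-N(t_1)}.$$

Letting $t\to\infty$ proves eq. (3).

**Optimality.** Take particles with labels $x\in[0,N]$, unit initial density, $L=j=0$ and $\mathfrak sK_t(x,y)=\delta(t-x-y)$, understood as a limit of bounded kernels. Then $U=1$. For $x\le t\le x+N$ the solution is

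$$F_t(x)=\frac{e^x}{e^x+e^{t-x}-1}.$$

The final yield is $\int_0^Ne^x\,dx/(e^x+e^N-1)=\ln(2-e^{-N})$, which saturates eq. (3).

This example is a continuum version of the modified greedy matching of ref. [21]. The constant $\ln2$ is also known to be optimal in a matching model with sequential arrivals [22]. Eq. (3) allows an arbitrary order of encounters and arbitrary Markov motion.

## Appendix B: Time spent on resonance

Start a pair at any time $t_0$ after decoupling, and put $R=a/a_0$. Our assumptions give

$$\mathfrak s\,dt\le(\mathfrak s/H)_0\,\frac{dR}{R^2},$$

and $\mathfrak s/H$ decreases with time. It therefore suffices to prove that $\mathbb E\int_1^\infty K\,dR/R^2\le\mathcal K$.

Since $4E_1E_2\ge s$, we have $v_{\rm M\o l}=s\beta/(2E_1E_2)\le2\beta$. The contribution of $\sigma_0$ is thus at most $\sup(2\beta\sigma_0)$. It remains to treat $\sigma_1$.

### 1. Kinetic equilibrium

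Here $K=\langle\sigma v\rangle$ for all pairs. The thermal average of ref. [7] can be written as $\int\sigma\,w\,d\eta$, with

$$w=\frac{4xC^2(C^2-1)^{3/2}K_1(2xC)}{K_2(x)^2},\qquad C=\cosh\frac\eta2\equiv1+\epsilon .$$

In this subsection $K_\nu$ are modified Bessel functions and $x=m_\chi/T$. Using $K_1\le K_{3/2}\le K_2$ and $C(C^2-1)\le2\epsilon\,e^{3\epsilon/2}$, we find for $x\ge8$

$$w\le\frac4{\sqrt\pi}(2x\epsilon)^{3/2}e^{-(2x-9/4)\epsilon}\le\frac4{\sqrt\pi}\left(\frac3{2e}\right)^{3/2}\left(1-\frac9{8x}\right)^{-3/2}<\frac76 .$$

### 2. Free streaming

Both momenta scale as $1/a$. Differentiating $m_\chi^2\cosh\eta=E_1E_2-\mathbf p_1\cdot\mathbf p_2$ gives

$$-\frac{d\eta}{d\ln a}=\frac{|\mathbf v_1-\mathbf v_2|^2}{v_{\rm M\o l}}\ge v_{\rm M\o l}.$$

Hence $\int\sigma_1v_{\rm M\o l}\,dR/R^2\le\int\sigma_1\,d\eta$.

### 3. Fokker–Planck scattering

The relative momentum $\mathbf q=\mathbf p-\mathbf p'$ obeys

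$$d\mathbf q=-(H+\gamma)\mathbf q\,dt+\sqrt{4\gamma m_\chi T}\,d\mathbf W,$$

where $\mathbf W$ is a standard Brownian motion. Fix $q_0>0$, set $\mathbf k=R\mathbf q/q_0$, and let $f_R$ be the probability density of $|\mathbf k|$. Then

$$\mathbb E\int_1^\infty2\beta\sigma_1\frac{dR}{R^2}=\int_0^\infty\frac{dq_0}{q_0}\,2\beta\sigma_1\;I(q_0),\qquad I=\int_1^\infty f_R(R)\,\frac{dR}R .$$

Because $2\beta\,dq_0/q_0=d\eta$, we must show that $I\le7/6$.

The quantity $I$ is a weighted expected local time on the sphere $|\mathbf k|=R$. Nothing accumulates before the first hit of this sphere. Restarting at a hit at $R_1$ and rescaling gives the same problem with a prefactor $1/R_1\le1$. By the strong Markov property, we may therefore assume $|\mathbf k|=1$ at $R=1$.

The vector $\mathbf k$ is then Gaussian, with a mean of length $b\le1$ and a variance $V$ per component. Let $\tau=R-1$, $G_V(y)=e^{-y^2/2V}/\sqrt{2\pi V}$ and $\varphi=G_1$. We have

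$$I=\int_0^\infty h\,d\tau,\qquad h=\frac{G_V(R-b)-G_V(R+b)}b .$$

**Growth of the variance.** The variance obeys

$$\frac{dV}{d\tau}=2D\left(1-\frac V\Theta\right),\qquad V(0)=0,\qquad \Theta=\frac{2m_\chi TR^2}{q_0^2},\qquad D=\frac{\gamma\Theta}{RH}.$$

By hypothesis $D$ does not increase, and $0\le d\ln\Theta/d\ln R\le3/2$. In particular $V\le\Theta$.

Let $\psi=\tau$ for $\tau\le2$ and $\psi=2(R/3)^{3/2}$ for $\tau\ge2$. Both $\psi'$ and $\psi/\Theta$ are non-decreasing. For any $c>0$, the function $e_c=c\psi'-2D(1-c\psi/\Theta)_+$ is then also non-decreasing.

The difference $\delta=c\psi-V$ satisfies $\delta'=e_c-\omega\delta$ with some $\omega\ge0$, and $\delta(0)=0$. If $\delta(\tau_1)=0$ at some $\tau_1>0$, then $e_c(\tau_1)\ge0$, since otherwise $\delta(\tau_1)$ would be negative. It follows that $\delta\ge0$ at all later times. As $c$ is arbitrary,

$$V/\psi\ \text{ is non-increasing.}\tag{B1}$$

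**Three bounds on $h$.** At fixed $R$, the function $h$ solves the radial three-dimensional heat equation, with $b$ as the radius and $V$ as the time.

(a) Let $b\le r<R$. Inside the ball of radius $r$, $h$ vanishes as $V\to0$. The maximum principle gives

$$h\le\frac1r\max_{V'\le V}G_{V'}(R-r).$$

Note that $G_V(y)$ increases with $V$ up to $V=y^2$, where it equals $\varphi(1)/y$, and decreases afterwards.

(b) If $V\le\tau$, then $h\le G_V(\tau)$. To see this, note that

$$b\,\partial_b\ln h=\ell(Rb/V)-\frac{b^2}V,\qquad \ell(y)=y\coth y-1=\sum_{n\ge1}\frac{2y^2}{y^2+n^2\pi^2}.$$

Since $\ell(y)/y^2$ decreases, $\ell(Rb/V)\ge b^2\ell(R/V)\ge b^2(R/V-1)\ge b^2/V$. So $h$ is largest at $b=1$.

(c) If $\tau\le1$ and $V\ge\tau$, then $h\le G_\tau(\tau)$. Apply the maximum principle in the unit ball, starting from variance $\tau$. The initial data are bounded by (b). The boundary values are at most $G_{V'}(\tau)\le G_\tau(\tau)$, because $V'\ge\tau\ge\tau^2$.

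**Integration.** Put $\tilde V=\min(V,\tau)$ and $\zeta=\tau/\sqrt{\tilde V}$. For $\tau\le2$, eq. (B1) shows that $\zeta/\sqrt\tau$ is non-decreasing. Hence

$$G_{\tilde V}(\tau)\,d\tau=\varphi(\zeta)\,\zeta\,\frac{d\tau}\tau\le2\varphi(\zeta)\,d\zeta .\tag{B2}$$

*Case $V(1)\ge1$.* By (c) and eq. (B2), the range $\tau\le1$ contributes at most ${\rm erf}(1/\sqrt2)$. For $R\ge2$, bound (a) with $r=R/2$ gives $h\le4\varphi(1)/R^2$. Thus

$$I\le{\rm erf}(1/\sqrt2)+2\varphi(1)=1.16663\ldots<\frac76 .$$

*Case $V(1)<1$.* Now $V<\tau$ on $[1,2]$, so (b) and (c) give $h\le G_{\tilde V}(\tau)$ for all $\tau\le2$. This range contributes at most ${\rm erf}(\zeta_2/\sqrt2)$, where $\zeta_2=2/\sqrt{V(2)}\ge\sqrt2$.

For $R\ge3$, eq. (B1) gives $V\le(2R/3\zeta_2)^2$. Bound (a) with $r=R/3$ then gives $h\le9\zeta_2\varphi(\zeta_2)/(2R^2)$. Thus

$$I\le{\rm erf}(\zeta_2/\sqrt2)+\tfrac32\,\zeta_2\varphi(\zeta_2).$$

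The right-hand side is largest at $\zeta_2^2=7/3$, where it equals $1.158<7/6$. This completes the proof.

## Appendix C: The decoupling temperature

By detailed balance, the plasma produces DM at the following rate per unit volume [7]:

$$n_{\rm eq}^2\langle\sigma_{\rm SM}v\rangle=\frac{g_\chi^2T}{32\pi^4}\int\sigma_{\rm SM}\,s^{5/2}\beta^3K_1\!\left(\frac{\sqrt s}T\right)d\eta\ \ge\ \frac{g_\chi^2TE^5}{32\pi^4}\,K_1\!\left(\frac ET\right)\mathcal B\,\mathcal K .$$

Our assumptions on the expansion give $dt\ge-dT/(TH)$. They also give $\mathfrak sH\le804\,T^5/M_{\rm Pl}$ in the radiation era, with $M_{\rm Pl}=1.22\times10^{19}$ GeV. Using $K_1(y)\ge\sqrt{\pi/2y}\,e^{-y}$, we find

$$10\,Y_\infty=\Sigma_{\rm th}(T_d)\ge\frac{g_\chi^2\mathcal B\mathcal KEM_{\rm Pl}}{32\pi^4\times804}\int_z^\infty y^3K_1(y)\,dy\ge5.0\times10^{-7}g_\chi^2\,\mathcal B\,\mathcal KEM_{\rm Pl}\,z^{5/2}e^{-z}.$$

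Eq. (6), with $g_*^{1/2}\le\sqrt{106.75}$, implies $\mathcal KEM_{\rm Pl}\ge0.253\,z/Y_\infty$. Substituting this, and using $Y_\infty\le Y_{\rm DM}$, gives eq. (7).

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] G. Arcadi et al., *The Waning of the WIMP? A Review of Models, Searches, and Constraints*, arXiv:1703.07364.

[3] G. Arcadi et al., *The Waning of the WIMP: Endgame?*, arXiv:2403.15860.

[4] M. Escudero, A. Berlin, D. Hooper and M.-X. Lin, arXiv:1609.09079.

[5] C. Blanco, M. Escudero, D. Hooper and S. J. Witte, arXiv:1907.05893.

[6] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[7] P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[8] T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433.

[9] M. Duch and B. Grzadkowski, arXiv:1705.10777.

[10] K. Ala-Mattinen, M. Heikinheimo, K. Kainulainen and K. Tuominen, arXiv:2201.06456.

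[11] B. Li and Y.-F. Zhou, arXiv:1503.08281.

[12] Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.

[13] G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230.

[14] M. Escudero Abenza and T. Hambye, arXiv:2505.02408.

[15] K. Saikawa and S. Shirai, arXiv:1803.01038.

[16] G. Duda, G. Gelmini and P. Gondolo, hep-ph/0102200.

[17] LZ Collaboration, Phys. Rev. Lett. 135 (2025) 011802, arXiv:2410.17036.

[18] W. DeRocco, M. Galanis and R. Lasenby, arXiv:2201.05167.

[19] M. Hoferichter, P. Klos, J. Menéndez and A. Schwenk, arXiv:1708.02245.

[20] B. Widom and J. S. Rowlinson, J. Chem. Phys. 52 (1970) 1670.

[21] M. Dyer, A. Frieze and B. Pittel, Ann. Appl. Probab. 3 (1993) 526.

[22] R. Anderson, I. Ashlagi, D. Gamarnik and Y. Kanoria, Oper. Res. 65 (2017) 1446.
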